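\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathcal C}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Squarefree values of polynomial discriminants\\ via successive minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bhargava, Shankar, and Wang that
the monic integer polynomials of degree $n$ with squarefree discriminant
have the expected positive density, and that for $n>1$ those defining a
maximal order have density $\zeta(2)^{-1}$. The main tools are Minkowski's
second theorem and the large sieve. The proof treats odd and even degrees
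together, uses no invariant theory and no fundamental domains, and saves a
factor $X^{1/2-\epsilon}$ in the error term where the original proof saves
$X^{1/5-\epsilon}$.
\end{abstract}

\section{Introduction}

The aim of this paper is to show by a short argument how often a monic
integer polynomial has squarefree discriminant. For a ring $R$, write
$V_n(R)$ for the set of polynomials $f(x)=x^n+a_1x^{n-1}+\cdots+a_n$ over
$R$, and write $\Delta(f)$ for the discriminant. We order $V_n(\Z)$ by the
height $H(f):=\max_i|a_i|^{1/i}$. Put $N:=n(n+1)/2$, so that
$2^nX^N+O(X^{N-1})$ elements of $V_n(\Z)$ have height less than $X$.

Let $\lambda_n(p)$ be the density of $f\in V_n(\Z_p)$ with
$p^2\nmid\Delta(f)$. These densities were computed by
Yamamura~\cite[Proposition~3]{Yamamura}. One has $\lambda_1(p)=1$ for all
$p$, and $\lambda_n(2)=1/2$ for $n\geq2$, while for odd $p$,
\begin{equation}\label{eq:local}
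\lambda_2(p)=1-\frac1{p^2},\qquad
\lambda_n(p)=1-\frac{3p^{n-1}-p^{n-2}+(-1)^n(p-1)^2}{p^n(p+1)}\quad(n\geq3).
\end{equation}
The product $\lambda_n:=\prod_p\lambda_n(p)$ is therefore positive. We
reprove the following two theorems of Bhargava, Shankar, and
Wang~\cite{BSW}.

\begin{theorem}\label{thm:sqfree}
For every $n\geq1$, the set of $f\in V_n(\Z)$ for which $\Delta(f)$ is
squarefree has density $\lambda_n>0$ with respect to the height $H$.
\end{theorem}

\begin{theorem}\label{thm:max}
For every $n\geq2$, the set of irreducible $f\in V_n(\Z)$ for which
$\Z[x]/(f)$ is the ring of integers of $K_f:=\Q[x]/(f)$ has density
$\zeta(2)^{-1}$ with respect to the height $H$.
\end{theorem}

More precisely, for $n\geq2$ we show that the numbers of polynomials of
height less than $X$ in these two sets are, respectively,
\begin{equation}\label{eq:errors}
\lambda_n\,2^nX^N+O_\epsilon(X^{N-1/2+\epsilon})
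\qquad\text{and}\qquad
\zeta(2)^{-1}\,2^nX^N+O_\epsilon(X^{N-1/2+\epsilon}).
\end{equation}
The corresponding formulas in \cite{BSW} have $1/5$ in place of $1/2$. As
there, one may also prescribe the number of real roots and impose
congruence conditions; see Theorem~\ref{thm:general}. The same authors
later obtained the still better exponent $1-4^{-\lfloor(n-1)/2\rfloor}$ for
$n\geq 3$, by adding a quantitative Hilbert irreducibility argument to
their original proof~\cite{BSWSchmidt}. We do not recover that refinement,
nor do we revisit the applications to counting number fields.

The asymptotics \eqref{eq:errors} follow by inclusion--exclusion from a
tail estimate, which sharpens \cite[Theorems~1.5(b) and~4.4]{BSW}.

\begin{theorem}\label{thm:tail}
Let $n\geq2$ and $M>0$. The number of $f\in V_n(\Z)$ with $H(f)<X$ such
that $m^2\mid\Delta(f)$ for some squarefree $m>M$ is
$O_\epsilon(X^{N+\epsilon}/M+X^{N-1/2+\epsilon})$.
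\end{theorem}

Most cases of Theorem~\ref{thm:tail} can be settled by varying the constant
coefficient of $f$ alone. To state the case that remains, say that $f$ has
a \emph{double root modulo $q^2$} if
$f(\ell)\equiv f'(\ell)\equiv0\pmod{q^2}$ for some $\ell\in\Z$. Call $f$
\emph{generic} if $K_f$ is a field whose only subfields are $\Q$ and $K_f$.

\begin{theorem}\label{thm:key}
Let $n\geq3$. The number of generic $f\in V_n(\Z)$ with $H(f)<X$ that have
a double root modulo $q^2$ for some prime $q>X^{1/2}$ is
$O(X^{N-1/2}\log^{n+1}X)$.
\end{theorem}

We now compare the two methods. In \cite{BSW}, such a polynomial is lifted
to an integral orbit of a split orthogonal group on symmetric matrices. The
orbits are counted by averaging over fundamental domains, separately for
odd and even $n$, and each domain is cut into three parts. The main body is
handled by the Selberg sieve, using the fact that the lifts are
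``distinguished'' over $\Q$. The shallow part of the cusp is handled by
estimates imported from Bhargava--Gross~\cite{BG} and
Shankar--Wang~\cite{SW}. The deep part is handled by a relative invariant
$Q$, which is shown to be well defined on orbits by means of the
$2$-torsion of hyperelliptic Jacobians.

We keep two ideas of \cite{BSW}: a double root modulo $q^2$ produces
symmetric matrices, and these matrices are special enough to be sieved. The
count itself is different. From the double root we write down a lattice
$L\subset K_f$ with
\[
L\cdot L\subset\Z[x]/(f)\qquad\text{and}\qquad L\cap\Q=q\Z.
\]
Any basis of $L$ gives two integral Gram matrices, which determine $f$. We
count the Gram matrices of short bases, using the large sieve, and divide
by the number of such bases. The result is a bound in terms of the
successive minima of $L$. The size of $q$ enters through one observation: a
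very short vector of $L$ would have rational square, and so would lie in
$q\Z$, which has no very short nonzero vectors (Lemma~\ref{lem:minima}(c)).
This takes the place of the $Q$-invariant. A single inequality
(Lemma~\ref{lem:ineq}) then takes the place of the three-part analysis.

Several other ingredients are borrowed. The passage from lattices in $K_f$
to pairs of symmetric matrices is that of Wood~\cite{Wood} and
Bhargava--Gross~\cite{BG}, and pairs of matrices are also used for
non-monic polynomials in \cite{BSW2}. The zero-block arguments in
Lemma~\ref{lem:minima}(a),(b) are standard in cusp estimates such as those
of \cite{BG,SW}. Dividing by the number of short bases is a discrete form
of the Haar measure factor in Bhargava's averaging method. Successive
minima are constrained by multiplying short vectors in \cite{BSTTTZ}. The
elimination of the constant coefficient in \S\ref{ss:tail} is a case of
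Ekedahl's sieve~\cite{Ekedahl}, carried out with the ``double
discriminant'' as in \cite{vdW,BSWSchmidt,Patil}.
Proposition~\ref{prop:generic} is Gallagher's argument~\cite{Gallagher},
and the final inclusion--exclusion follows \cite[\S4]{BSW}. No result of
these papers is assumed. Apart from textbook facts, we quote only
Minkowski's second theorem, the large sieve, the local densities, and (for
conditions on real roots) Davenport's lemma.

In Section~\ref{sec:key} we prove Theorem~\ref{thm:key}. In
Section~\ref{sec:sieve} we deduce Theorem~\ref{thm:tail}, and then
Theorems~\ref{thm:sqfree} and~\ref{thm:max}. Throughout, $X\geq2$, and
implied constants may depend on $n$ and on $\epsilon$ when it appears. They
never depend on $f$, $q$, $M$, or $X$.

\section{A uniformity estimate for monic polynomials with a double root
modulo $q^2$}\label{sec:key}

In this section $n\geq3$, and $\W$ denotes the set of polynomials counted
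in Theorem~\ref{thm:key}. For each $f\in\W$, we fix a prime $q>X^{1/2}$ and
a double root $\ell$ modulo $q^2$. We write $\theta$ for the image of $x$
in $K=K_f$.

\subsection{Lifting $\W$ to pairs of symmetric matrices}

Expanding $f$ about $\ell$ gives
\[
f(x)=(x-\ell)^2g(x)+q^2\bigl(b(x-\ell)+c\bigr),
\]
where $b,c\in\Z$ and $g\in\Z[x]$ is monic of degree $n-2$. Put
$\eta:=\theta-\ell$ and $\beta:=\eta g(\theta)/q$, and define
\begin{equation}\label{eq:L}
L:=\Z q+\Z\eta+\Z\eta^2+\cdots+\Z\eta^{n-2}+\Z\beta\subset K.
\end{equation}

\begin{lemma}\label{lem:lattice}
The generators in \eqref{eq:L} are obtained from
$1,\theta,\ldots,\theta^{n-1}$ by a matrix in $\mathrm{SL}_n(\Z[1/q])$.
Moreover, $L\cap\Q=q\Z$, and $uv\in\Z[\theta]$ for all $u,v\in L$.
\end{lemma}

\begin{proof}
The element $q\beta$ equals $\eta^{n-1}$ plus an integer combination of
$\eta,\ldots,\eta^{n-2}$. Thus, in the basis $1,\eta,\ldots,\eta^{n-1}$ of
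$\Z[\theta]$, the generators form a triangular matrix with diagonal
$q,1,\ldots,1,1/q$, and only the first generator has a nonzero constant
term. This gives the first two claims. The third follows from
\[
q\beta=\eta g(\theta),\qquad \eta\beta=-q(b\eta+c),\qquad
\beta^2=-g(\theta)(b\eta+c).\qedhere
\]
\end{proof}

For $u=\sum_{k=0}^{n-1}c_k\theta^k\in K$, let $\tau(u):=c_{n-1}$. To a
$\Z$-basis $w=(w_1,\ldots,w_n)$ of $L$ we attach its \emph{Gram pair}
$(A,B)$, defined by
\[
A_{ij}:=\tau(w_iw_j),\qquad B_{ij}:=\tau(\theta w_iw_j).
\]
By Lemma~\ref{lem:lattice}, $A$ and $B$ are symmetric integer matrices.

\begin{lemma}\label{lem:gram}
We have $\det A=\pm1$ and $\det(xA-B)=\det(A)f(x)$. In particular, the Gram
pair determines $f$. The only bases of $L$ with the same Gram pair as $w$
are $w$ and $-w$.
\end{lemma}

\begin{proof}
The matrix $(\tau(\theta^{i+j}))_{0\leq i,j\leq n-1}$ has $1$'s on the
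anti-diagonal and $0$'s above it, so $\det A=\pm1$ by
Lemma~\ref{lem:lattice}. Also $B=AT$, where $T$ is the matrix of
multiplication by $\theta$ in the basis $w$. This gives the formula for
$\det(xA-B)$.

Suppose that a $\Q$-linear automorphism $\phi$ of $K$ takes $w$ to a basis
with the same Gram pair. Then for all $u,v\in K$,
\[
\tau\bigl(\phi(\theta u)\phi(v)\bigr)=\tau(\theta uv)
=\tau\bigl(\theta\phi(u)\phi(v)\bigr).
\]
As the form $\tau(uv)$ is nondegenerate, $\phi$ commutes with $\theta$, and
so is multiplication by some $z\in K$. Then $\tau(z^2uv)=\tau(uv)$ for all
$u,v$. Hence $z^2=1$, and $z=\pm1$ because $K$ is a field.
\end{proof}

Next we show that, once $A$ is given, $B$ avoids a positive proportion of
the residue classes modulo every small odd prime.

\begin{lemma}\label{lem:omit}
Fix a symmetric integer matrix $A$ with $\det A=\pm1$, and an odd prime
$p\leq X^{1/2}$. The matrices $B$ for which $(A,B)$ is a Gram pair of some
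$f\in\W$ omit at least $p^N/(2^nn)$ of the $p^N$ classes of symmetric
matrices modulo $p$.
\end{lemma}

\begin{proof}
Put $\sigma:=(-1)^{(n-1)(n-2)/2}$. Let $\CC$ be the set of singular
symmetric $n\times n$ matrices over $\F_p$ whose leading
$(n-1)\times(n-1)$ minor is $\sigma$ times a quadratic nonresidue.

We claim that $B-rA\notin\CC$ for every Gram pair $(A,B)$ and every
$r\in\F_p$. Since $p\neq q$, Lemma~\ref{lem:lattice} shows that $B-rA$ is a
matrix of the form $\tau((\theta-r)uv)$ on $\Z[\theta]/p\Z[\theta]$. On the
hyperplane spanned by $1,\theta,\ldots,\theta^{n-2}$, the matrix of this
form has $1$'s on the anti-diagonal and $0$'s above it, and so has
determinant $\sigma$. If the form is singular, then every hyperplane on
which it is nondegenerate maps isometrically onto the quotient by the
radical. All such hyperplanes therefore have determinant $\sigma$ up to
squares, which proves the claim.

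To count $\CC$, choose the off-diagonal entries freely, and then choose the
diagonal entries in order. There are $p-1$ ways to make each of the first
$n-2$ leading minors nonzero, $(p-1)/2$ ways to put the next one in the
required square class, and one way to make the determinant vanish. Hence
$\#\CC\geq\frac12(1-1/p)^{n-1}p^{N-1}\geq2^{-n}p^{N-1}$. By the claim, the
classes $B'=C+rA$ with $C\in\CC$ and $r\in\F_p$ are all omitted. Each $B'$
arises from at most $n$ pairs $(C,r)$, because $r$ must be a root of the
degree-$n$ polynomial $\det(B'-xA)$.
\end{proof}

\subsection{The successive minima of $L$}

Define a norm on $K\otimes\R$ by
\[
\Bigl\|\sum_{k=0}^{n-1}c_k\theta^k\Bigr\|:=\max_k|c_k|X^{k-(n-1)/2}.
\]
If $u=\sum c_k\theta^k$, then the coefficient of $\theta^k$ in $\theta u$
is $c_{k-1}-a_{n-k}c_{n-1}$, where $c_{-1}=0$. Since $H(f)<X$, this gives
$\|\theta u\|\leq2X\|u\|$. Consequently
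\[
|\tau(uv)|\leq\sum_k|c_k|\,X^{-(n-1)/2}\|\theta^kv\|\leq2^n\|u\|\,\|v\|,
\]
and so
\begin{equation}\label{eq:size}
|\tau(\theta^kuv)|\ll X^k\|u\|\,\|v\|\qquad(0\leq k\leq n).
\end{equation}

In the coordinates $c_k$, the unit ball has volume $2^n$ and $L$ has
covolume $1$. By Minkowski's second theorem, the product of the successive
minima of $L$ lies between $1/n!$ and $1$. Moreover, $L$ has a basis whose
$i$th vector has norm at most $i$ times the $i$th minimum. (See
\cite[Chapter~VIII, Theorem~V, and Chapter~V, Lemma~8]{Cassels}.) Let $t_i$
be the $i$th minimum rounded up to the nearest number $2^k$ with $k\in\Z$.
We call $t=(t_1,\ldots,t_n)$ the \emph{type} of $f$. Thus $L$ has a basis
$v_1,\ldots,v_n$ such that
\begin{equation}\label{eq:mink}
\|v_i\|\ll t_i,\qquad\text{where}\quad t_1\leq\cdots\leq t_n,\quad
t_1\leq1,\quad t_1\cdots t_n\asymp1.
\end{equation}

\begin{lemma}\label{lem:minima}
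The type of any $f\in\W$ satisfies
\begin{itemize}
\item[\rm(a)] $t_it_{n+1-i}\asymp1$ for $1\leq i\leq n$;
\item[\rm(b)] $t_{i+1}\ll Xt_i$ for $1\leq i\leq n-1$;
\item[\rm(c)] $X^{n-2}t_1^2\gg1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(A,B)$ be the Gram pair of $v_1,\ldots,v_n$. By \eqref{eq:size}, its
entries are integers with $|A_{ij}|\ll t_it_j$ and $|B_{ij}|\ll Xt_it_j$.

(a) Since $A$ is nonsingular, its top left $i\times(n+1-i)$ block has a
nonzero entry. Hence $t_it_{n+1-i}\gg1$ for every $i$. The product of these
$n$ quantities is $\asymp1$, so each is $\asymp1$.

(b) If the top left $i\times(n-i)$ blocks of $A$ and $B$ both vanished,
then $\pm f(x)=\det(xA-B)$ would be a product of two determinants, of
degrees at most $i$ and $n-i$. As $f$ is irreducible, one of these blocks
has a nonzero entry, and so $Xt_it_{n-i}\gg1$. By (a),
$t_{n-i}\asymp1/t_{i+1}$.

(c) Write $v_1^2\in\Z[\theta]$ as an integer polynomial in $\theta$ of
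degree $d\leq n-1$. If $d\geq1$, then its leading coefficient is the
nonzero integer $\tau(\theta^{n-1-d}v_1^2)$, which is $O(X^{n-2}t_1^2)$ by
\eqref{eq:size}. If $d=0$, then $[\Q(v_1):\Q]\leq2<n$, so $v_1\in\Q$
because $f$ is generic. Thus $v_1$ is a nonzero element of $L\cap\Q=q\Z$,
and
\[
t_1^2\gg\|v_1\|^2\geq q^2X^{-(n-1)}>X^{-(n-2)}.\qedhere
\]
\end{proof}

\subsection{Counting polynomials of a given type}

We use the large sieve in the following form \cite[Theorem~10.1.1]{Serre}.
If $S\subset\Z^d$ lies in a cube of side $Y\geq1$, and omits a proportion
at least $\omega_p\in[0,1)$ of the classes in $(\Z/p\Z)^d$ for each prime
$p$, then
\[
\#S\ll_d Y^d\Big/\sum_{k\leq\sqrt Y}\mu(k)^2\prod_{p\mid k}
\frac{\omega_p}{1-\omega_p}.
\]

\begin{lemma}\label{lem:sieve}
Let $0<\delta<1$ and $Y\geq1$. Suppose that $S\subset\Z^d$ lies in a box
$\mathcal B$ whose sides all have length at least $Y$, and that $S$ omits
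at least $\delta p^d$ classes modulo each odd prime $p\leq\sqrt Y$. Then
$\#S\ll_{d,\delta}\Vol(\mathcal B)\,Y^{-1/2}\log(2Y)$.
\end{lemma}

\begin{proof}
Cover $\mathcal B$ by at most $2^d\Vol(\mathcal B)/Y^d$ cubes of side $Y$.
In the sum above, $k=1$ and the odd primes $k$ together contribute
$\gg_\delta\sqrt Y/\log(2Y)$, by Chebyshev's bound.
\end{proof}

Fix a type $t$ that occurs in $\W$, and let $\W_t$ be the set of $f\in\W$
of that type. Set
\[
Y:=\max(1,Xt_1^2),\qquad U:=\prod_{i<j}\frac{t_j}{t_i},\qquad
P(Z):=\prod_{i\leq j}\max(1,Zt_it_j).
\]
Note that $Y\leq X$, since $t_1\leq1$.

\begin{proposition}\label{prop:count}
We have $\displaystyle\#\W_t\ll\frac{P(1)P(X)}{U\sqrt Y}\log X$.
\end{proposition}

\begin{proof}
For $f\in\W_t$, consider the bases of $L$ given by
\[
w_j=v_j+\sum_{i<j}c_{ij}v_i,\qquad c_{ij}\in\Z,\quad 0\leq c_{ij}<t_j/t_i.
\]
There are exactly $U$ of them. All satisfy $w_1=v_1$ and $\|w_j\|\ll t_j$.
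By Lemma~\ref{lem:gram}, as $f$ and $w$ vary we obtain $U\cdot\#\W_t$
distinct Gram pairs $(A,B)$. By \eqref{eq:size}, each satisfies
$|A_{ij}|\ll t_it_j$ and $|B_{ij}|\ll Xt_it_j$.

There are thus $O(P(1))$ possibilities for $A$. Given $A$, the matrices
$B$, viewed in $\Z^N$, lie in a box of volume $O(P(X))$ whose sides have
lengths at least $\max(1,Xt_it_j)\geq Y$. Since $\sqrt Y\leq X^{1/2}$,
Lemmas~\ref{lem:omit} and~\ref{lem:sieve} leave $O(P(X)Y^{-1/2}\log X)$
possibilities for $B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}

It remains to estimate the bound in Proposition~\ref{prop:count}. This uses
only \eqref{eq:mink} and Lemma~\ref{lem:minima}.

\begin{lemma}\label{lem:ineq}
We have $P(1)P(X)/U\ll X^N\sqrt{Y/X}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:minima}(a), we have $t_it_j\ll1$ when $i+j\leq n+1$, and
$t_it_j\gg1$ when $i+j\geq n+1$. Let
$I:=\{(i,j):1\leq i\leq j,\ i+j\leq n\}$. Since
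$\prod_{i\leq j}t_it_j=(t_1\cdots t_n)^{n+1}\asymp1$, taking out $Zt_it_j$
from each factor of $P(Z)$ gives
\[
P(1)\asymp\prod_I\frac1{t_it_j},\qquad
P(X)\asymp X^N\prod_I\max\Bigl(1,\frac1{Xt_it_j}\Bigr).
\]
Replacing $1/t_k$ by $t_{n+1-k}$, we also find
\[
\frac1U=\prod_{i<k}\frac{t_i}{t_k}\asymp\prod_{i+j\leq n}t_it_j
=\prod_It_it_j\cdot\prod_{\substack{i<j\\ i+j\leq n}}t_it_j
\asymp\prod_It_it_j\cdot\prod_It_it_{j+1}.
\]
Here the second product is over ordered pairs, and the last step inserts
only factors $t_it_{n+1-i}\asymp1$. Therefore
\[
\frac{P(1)P(X)}U\asymp X^NE,\qquad\text{where}\quad E:=\prod_Ie_{ij},\quad
e_{ij}:=\max\Bigl(t_it_{j+1},\ \frac{t_{j+1}}{Xt_j}\Bigr).
\]

By Lemma~\ref{lem:minima}(a),(b), every $e_{ij}$ is $O(1)$, so we may
discard any factors of $E$ when bounding it from above. We do this in two
ways. First, keeping only $e_{11}$ gives
\begin{equation}\label{eq:first}
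E\ll e_{11}=\frac YX\cdot\frac{t_2}{t_1}.
\end{equation}
Second, keep $e_{11},e_{12},\ldots,e_{1,n-2}$. If one of these factors
$e_{1j}$ equals $t_1t_{j+1}$, then $E\ll t_1t_{n-1}$. If none does, then
their product telescopes to $t_{n-1}/(X^{n-2}t_1)$, which is
$\ll t_1t_{n-1}$ by Lemma~\ref{lem:minima}(c). In either case,
\begin{equation}\label{eq:second}
E\ll t_1t_{n-1}\asymp\frac{t_1}{t_2}.
\end{equation}
Multiplying \eqref{eq:first} by \eqref{eq:second} gives $E^2\ll Y/X$.
\end{proof}

Proposition~\ref{prop:count} and Lemma~\ref{lem:ineq} give
$\#\W_t\ll X^{N-1/2}\log X$ for every type $t$. By
Lemma~\ref{lem:minima}(a),(c), each $t_i$ is a power of $2$ with
$X^{-n}\ll t_i\ll X^n$, so only $O(\log^nX)$ types occur. Summing over them
proves Theorem~\ref{thm:key}.\qed

\section{Proof of the main theorems}\label{sec:sieve}

Theorem~\ref{thm:sqfree} is trivial for $n=1$, so from now on $n\geq2$.
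Following \cite[\S4]{BSW}, we allow general local conditions. Let
$\kappa\geq2$ be an integer. A collection $\Sigma=(\Sigma_v)_v$, indexed by
the places of $\Q$, is \emph{$\kappa$-acceptable} if
\begin{itemize}
\item each $\Sigma_p\subset V_n(\Z_p)$ is a union of residue classes modulo
$p^\kappa$;
\item for all but finitely many $p$, every $f\in V_n(\Z_p)$ with
$p^2\nmid\Delta(f)$ belongs to $\Sigma_p$;
\item $\Sigma_\infty$ is the set of $f\in V_n(\R)$ whose number of real
roots lies in a given subset of $\{0,\ldots,n\}$.
\end{itemize}
Let $\nu_p$ be the density of $\Sigma_p$ in $V_n(\Z_p)$, and let
$\nu_\infty$ be the volume of $\{f\in\Sigma_\infty:H(f)<1\}$.

\begin{theorem}\label{thm:general}
If $\Sigma$ is $\kappa$-acceptable, then the number of $f\in V_n(\Z)$ with
$H(f)<X$ that lie in every $\Sigma_v$ is
\[
\nu_\infty\prod_p\nu_p\cdot X^N+O_{\Sigma,\kappa,\epsilon}(X^{N-1/\kappa+\epsilon}).
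\]
\end{theorem}

This contains \cite[Theorem~4.1]{BSW}, where the saving in the exponent is
$\min\{1/5,1/(2\kappa)\}$. (Conditions modulo $p$ are covered by
$\kappa=2$.) We first dispose of non-generic polynomials, then prove the
tail estimate, and finally carry out the sieve.

\subsection{Estimates on non-generic polynomials}

\begin{proposition}\label{prop:generic}
The number of non-generic $f\in V_n(\Z)$ with $H(f)<X$ is
$O(X^{N-1/2}\log X)$.
\end{proposition}

\begin{proof}
At least $p^k/(2k)$ monic polynomials of degree $k$ over $\F_p$ are
irreducible. By Lemma~\ref{lem:sieve} with $Y=X$, all but
$O(X^{N-1/2}\log X)$ of our polynomials are therefore irreducible modulo
some prime. This suffices when $n=2$. When $n\geq3$, the same lemma shows
that all but $O(X^{N-1/2}\log X)$ are also, modulo some other prime, a
product of irreducibles of degrees $1$ and $n-1$. The Galois group of such
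an $f$ is transitive and contains an $(n-1)$-cycle. It is thus doubly
transitive, hence primitive, and so $f$ is generic.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tail}}\label{ss:tail}

For $a=(a_1,\ldots,a_{n-1})\in\Z^{n-1}$, put
$f_a(x):=x^n+a_1x^{n-1}+\cdots+a_{n-1}x$, and let $\xi_1,\ldots,\xi_{n-1}$
be the roots of $f_a'$. As a function of the constant coefficient $y$, the
discriminant is
\begin{equation}\label{eq:crit}
\Delta_a(y):=\Delta(f_a+y)=\pm n^n\prod_{i=1}^{n-1}\bigl(y+f_a(\xi_i)\bigr).
\end{equation}
Let $D(a)$ be the resultant of $\Delta_a(y)$ and its derivative. This is an
integer polynomial in $a$. It is not identically zero, because $x^n-nx$ has
the $n-1$ distinct critical values $(1-n)\xi$ with $\xi^{n-1}=1$. The
leading coefficient $\pm n^n$ of $\Delta_a$ divides $D(a)$. Hence, if
$p\nmid D(a)$, then $p\nmid n$ and $\Delta_a$ is separable of degree $n-1$
modulo $p$.

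\begin{lemma}\label{lem:fiber}
Fix $a$ and a prime $p$.
\begin{itemize}
\item[\rm(a)] The integers $y$ with $p^2\mid\Delta_a(y)$ lie in at most $n$
classes modulo $p$. If $p\nmid D(a)$, they lie in at most $n$ classes
modulo $p^2$.
\item[\rm(b)] If $p\nmid D(a)$ and $p^2\mid\Delta_a(y)$, then $f=f_a+y$ has
a double root modulo $p^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first claim is trivial for $p\leq n$. For $p>n$, it holds because
$\Delta_a$ has degree $n-1$ modulo $p$. The second claim follows from
Hensel's lemma.

(b) View the $\xi_i$ in $\overline{\Q}_p$. They are integral, since
$p\nmid n$. By \eqref{eq:crit} and separability, the values $f(\xi_i)$ are
distinct modulo the maximal ideal. Their product is divisible by $p^2$, so
exactly one of them, say $f(\xi_1)$, is a non-unit, and $p^2\mid f(\xi_1)$.
By this uniqueness, $\xi_1$ is fixed by the Galois group of
$\overline{\Q}_p/\Q_p$, and so $\xi_1\in\Z_p$. Any integer
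$\ell\equiv\xi_1\pmod{p^2}$ is a double root of $f$ modulo $p^2$.
\end{proof}

In proving Theorem~\ref{thm:tail} we may assume that $1\leq M\leq X^{1/2}$,
since the bound is trivial for $M<1$ and the set being counted shrinks as
$M$ grows. Write $f=f_a+y$. There are $O(X^{N-n})$ choices of $a$, and
$|y|<X^n$. We discard the $f$ with $D(a)\Delta(f)=0$. These are zeros of a
fixed nonzero polynomial in a box with all sides at least $X$, so they
number $O(X^{N-1})$. For each remaining $f$ counted in the theorem, let $m$
be the least squarefree integer exceeding $M$ with $m^2\mid\Delta(f)$.

Suppose first that $m\leq3X$. Fix $a$, and write $m=de$ with
$d=\gcd(m,D(a))$. By Lemma~\ref{lem:fiber}(a), for given $m$ the integer
$y$ lies in one of at most $\prod_{p\mid m}n\ll X^\epsilon$ classes modulo
$de^2$. The number of possible $y$ is therefore
\[
\ll X^\epsilon\Bigl(\sum_{d\mid D(a)}\ \sum_{e>M/d}\frac{X^n}{de^2}
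+\sum_{m\leq3X}1\Bigr)
\ll X^{2\epsilon}\Bigl(\frac{X^n}M+X\Bigr)\ll\frac{X^{n+2\epsilon}}M.
\]
Here we used $\sum_{e>z}e^{-2}\leq2/z$ for $z>0$, and the divisor bound for
the nonzero integer $D(a)$ of size $X^{O(1)}$. Summing over $a$ gives
$O(X^{N+2\epsilon}/M)$ polynomials.

Suppose next that $m>3X$. Then $n\geq3$, because $|\Delta(f)|<5X^2$ when
$n=2$. Let $q$ be a prime factor of $m$. By minimality, $m/q\leq M$, and so
$q>X^{1/2}$. For fixed $a$, only $O(1)$ primes $q>X^{1/2}$ divide $D(a)$,
and by Lemma~\ref{lem:fiber}(a) each allows $O(X^{n-1/2})$ values of $y$.
Thus the case $q\mid D(a)$ contributes $O(X^{N-1/2})$ polynomials. If
$q\nmid D(a)$, then $f$ has a double root modulo $q^2$ by
Lemma~\ref{lem:fiber}(b). By Theorem~\ref{thm:key} and
Proposition~\ref{prop:generic}, there are $O(X^{N-1/2+\epsilon})$ such $f$.
This proves Theorem~\ref{thm:tail}.\qed

\subsection{Proof of Theorem~\ref{thm:general}}

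Implied constants may now depend on $\Sigma$ and $\kappa$. For large $p$, a
proportion $O(1/p)$ of the tuples $a$ modulo $p$ satisfy $p\mid D(a)$. By
Lemma~\ref{lem:fiber}(a), the condition $p^2\mid\Delta(f)$ then has density
$O(p^{-2})$. Hence, for squarefree $m$,
\[
\rho(m):=\prod_{p\mid m}(1-\nu_p)\ll m^{-2+\epsilon}.
\]

Let $\mathcal S$ be the set of $f\in V_n(\Z)\cap\Sigma_\infty$ with
$H(f)<X$. For $1\leq k\leq X$, the number of elements of $\mathcal S$ in
any one residue class modulo $k$ is
\begin{equation}\label{eq:class}
k^{-n}\bigl(\nu_\infty X^N+O(kX^{N-1})\bigr).
\end{equation}
When $\Sigma_\infty=V_n(\R)$, this is a count of lattice points in a box.
In general it follows from Davenport's lemma~\cite{Davenport}: the number
of integer points in a bounded semialgebraic set of bounded complexity
differs from its volume by $O(1+v)$, where $v$ is the largest volume of a
projection of the set to a proper coordinate subspace. After rescaling by
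$k$, our set lies in a box with sides $2X^i/k$, so $v\ll X^{N-1}/k^{n-1}$.

Put $M:=X^{1/\kappa}\leq X^{1/2}$, and consider the truncated sum
\[
S:=\sum_{m\leq M}\mu(m)\,\#\{f\in\mathcal S:f\notin\Sigma_p
\text{ for all }p\mid m\}.
\]
Applying \eqref{eq:class} with $k=m^\kappa$ gives
\[
S=\sum_{m\leq M}\mu(m)\rho(m)\bigl(\nu_\infty X^N+O(m^\kappa X^{N-1})\bigr)
=\nu_\infty\prod_p\nu_p\cdot X^N+O(X^{N-1/\kappa+\epsilon}).
\]

We compare $S$ with the desired count. There are $O(X^{N-n})$ polynomials
$f\in\mathcal S$ with $\Delta(f)=0$, by \eqref{eq:crit}. Each contributes
$O(M)$ to the difference, which is negligible. If $\Delta(f)\neq0$, let
$h(f)$ be the product of the primes $p$ with $f\notin\Sigma_p$. Outside a
fixed finite set, all these primes satisfy $p^2\mid\Delta(f)$. If
$h(f)\leq M$, then $f$ contributes $\sum_{m\mid h(f)}\mu(m)$ to $S$, which
is $1$ if $f$ lies in every $\Sigma_p$ and is $0$ otherwise. If $h(f)>M$,
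then $f$ contributes $O(X^\epsilon)$ by the divisor bound, and
$m^2\mid\Delta(f)$ for some squarefree $m\gg M$. By
Theorem~\ref{thm:tail}, the total contribution of these $f$ is
$O(X^{N-1/\kappa+2\epsilon})$. This proves Theorem~\ref{thm:general}.\qed

\medskip
To conclude, take $\kappa=2$ and $\Sigma_\infty=V_n(\R)$, so that
$\nu_\infty=2^n$. The choice $\Sigma_p=\{f:p^2\nmid\Delta(f)\}$ has
$\nu_p=\lambda_n(p)$, and gives the first formula in \eqref{eq:errors}.
For the second, let $\Sigma_p$ be the set of $f$ for which $\Z_p[x]/(f)$ is
the maximal order of $\Q_p[x]/(f)$. By Dedekind's criterion, this is a
condition modulo $p^2$, and it holds whenever $p^2\nmid\Delta(f)$. Its
density is $1-p^{-2}$ by a result of Lenstra \cite[Proposition~3.5]{ABZ}.
Reducible polynomials are absorbed into the error term by
Proposition~\ref{prop:generic}. This proves \eqref{eq:errors}, and with it
Theorems~\ref{thm:sqfree} and~\ref{thm:max}.

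\end{document}
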